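\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\DeclareMathOperator{\interior}{Int}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{mtheorem}{Theorem}

\title[An elementary proof of smooth persistence]{Smooth persistence of set-valued attractors:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kourliouros, Lamb, Rasmussen, Tey, Timperi and Turaev proved that a smoothly bounded minimal invariant set of a diffeomorphism with bounded additive noise is a $C^2$-persistent attractor when the associated boundary map is normally hyperbolic. We give a short proof of this theorem by calculus and compactness. It uses no invariant manifold theorem, graph transform or contact normal form. The perturbed attractor is a nested intersection of compact sets. A single inequality for secants then shows that it is unique and that its boundary is smooth, and uniqueness implies minimality.
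\end{abstract}

\maketitle

\section{Introduction and Main Result}

A $C^2$-diffeomorphism $f$ of $\R^d$, $d\geq 2$, and a number $\eps>0$ determine a set-valued map
\[
F_{f,\eps}(A):=\bigcup_{x\in A}\overline{B_\eps(f(x))},\qquad A\subset\R^d,
\]
where $B_\eps(\cdot)$ denotes the open Euclidean $\eps$-neighbourhood. A nonempty compact set $M$ is \emph{invariant} if $F_{f,\eps}(M)=M$. An invariant set is \emph{minimal} if it contains no other invariant set, and it is an \emph{attractor} if $F^k_{f,\eps}(B_\eta(M))\to M$ in the Hausdorff distance $d_H$ for some $\eta>0$. A \emph{minimal attractor} has both properties.

Minimal invariant sets are studied as invariant control sets \cite{CK} and as supports of stationary measures \cite{ZH}, and their discontinuous changes are described in \cite{LRR}. To study their boundaries, Kourliouros, Lamb, Rasmussen, Tey, Timperi and Turaev \cite{KLRTTT} use the \emph{boundary map}
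\[
\beta_{f,\eps}(x,n):=\big(f(x)+\eps m,\,m\big),\qquad m=\frac{f'(x)^{-T}n}{\|f'(x)^{-T}n\|},
\]
on the unit tangent bundle $X:=\R^d\times S^{d-1}$. The purpose of this paper is to give a simpler proof of their main result \cite[Theorem 2]{KLRTTT}.

\begin{mtheorem}\label{thm:main}
Let $M$ be a minimal invariant set of $F_{f,\eps}$ bounded by a closed $C^2$-hypersurface, and let $\beta_{f,\eps}$ be normally hyperbolic at the outward unit normal bundle $N_1^+\partial M$. Then $M$ is a minimal attractor. Moreover, if $\tilde f$ is $C^2$-close to $f$ and $\tilde\eps$ is close to $\eps$, then $F_{\tilde f,\tilde\eps}$ has exactly one minimal attractor whose boundary is diffeomorphic and $C^2$-close to $\partial M$.
\end{mtheorem}

The proof in \cite{KLRTTT}, the only one known to us, constructs the new boundary first. It excludes normal saddles by contact geometry and the unstable manifold theorem, and normal repulsion by the dual set-valued map. It then combines the graph transform of \cite{HPS} with the Legendrian neighbourhood theorem to obtain an invariant Legendrian manifold. Three further arguments show that the region bounded by its projection is invariant, attracting and minimal. The Legendrian property can also be derived from growth rates, as is done for contact flows in \cite[Section 4]{EP}. That shortcut still requires the persistence theorem of \cite{Fen,HPS} and all the other steps.

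We construct the set first. The proof, given in Section~\ref{sec:3}, has three ingredients.
\begin{itemize}
\item[(i)] A geometric series produces trapping neighbourhoods of $M$ and shows that there are no unstable normal directions (Proposition~\ref{prop:trap}). The perturbed attractor is the intersection of the iterates of such a neighbourhood.
\item[(ii)] Every invariant set near $M$ fills $M$ up to a thin collar (Lemma~\ref{lem:fill}).
\item[(iii)] The normals to any such set form a compact backward invariant set of the boundary map (Lemma~\ref{lem:back}), and a secant inequality forces this set to be a $C^1$-graph (Proposition~\ref{prop:graph}).
\end{itemize}
Applied to two invariant sets at once, (iii) gives uniqueness, and with it both minimality and the attraction of $M$. Proposition~\ref{prop:graph} takes the place of invariant manifold theory. We prove it in full, and the proof is short because it has no existence statement to establish. Apart from elementary analysis, we quote only the regularity of the distance to a $C^2$-hypersurface. Neither $M$ nor $\partial M$ is assumed connected.

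Several of the ideas have earlier sources. Lemma~\ref{lem:forms} expresses the contact property found in \cite{KLRTTT}, and our use of it is a vanishing argument of the kind treated in \cite[Section 6]{GLS}. Backward invariance of normals is a form of Pontryagin's maximum principle. It is noted for the smooth part of a boundary in \cite[Section 3]{LRT} and established for differential inclusions in \cite{KLR}. Lemma~\ref{lem:fill} is a standard controllability argument, cf.~\cite{CK,LRR} and the minimality proof in \cite{KLRTTT}. Limits of secants are used to prove smoothness in \cite{BB,BC}. We control them by a Lyapunov function of two variables in the spirit of Lewowicz \cite{Lew}, which we maximise as in the method of doubling variables \cite{IL}.

\section{The boundary map and extremal normals}
\label{sec:2}

We write $F,\beta$ for the maps associated to $(f,\eps)$ and $\tilde F,\tilde\beta$ for those associated to $(\tilde f,\tilde\eps)$. Diffeomorphisms carry the topology of $C^2$-convergence on compact sets. The phrase \emph{for small perturbations} means for all $(\tilde f,\tilde\eps)$ in some neighbourhood of $(f,\eps)$. We regard $X$ as a submanifold of Euclidean $\R^{2d}$, with projection $\pi(x,n)=x$.

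If $U$ is nonempty and compact and $F(U)\subset U$, then the sets $F^k(U)$ decrease, and so converge in $d_H$ to their intersection $A$. The set $A$ is invariant because $F$ is continuous for $d_H$. This has two consequences:
\begin{itemize}
\item[(F1)] if $U$ lies in a minimal invariant set $M$, then $U=M$;
\item[(F2)] if $F(U)\subset\interior U$, then $A$ is an attractor, since $A\subset B_\eta(A)\subset U$ for small $\eta$.
\end{itemize}

The equation $\beta(x,n)=(y,m)$ is equivalent to
\begin{equation}\label{eq:beta}
y=f(x)+\eps m,\qquad f'(x)^Tm=a\,n\quad\text{for some } a>0,
\end{equation}
and then $a=a(x,n)=\|f'(x)^{-T}n\|^{-1}$. Solving for $(x,n)$ shows that $\beta$ is a $C^1$-diffeomorphism, and that $\beta^{-1}$ depends continuously on $(f,\eps)$ in the $C^1$-topology on compact sets. For tangent vectors $v=(\dot x,\dot n)$ to $X$ at $(x,n)$, put
\[
\alpha(v):=\langle n,\dot x\rangle,\qquad
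\omega(v_1,v_2):=\langle\dot n_1,\dot x_2\rangle-\langle\dot n_2,\dot x_1\rangle .
\]

\begin{lemma}\label{lem:forms}
We have $\alpha(d\beta\,v)=a\,\alpha(v)$ for all $v$, and $\omega(d\beta\,v_1,d\beta\,v_2)=a\,\omega(v_1,v_2)$ for $v_1,v_2\in\ker\alpha$.
\end{lemma}

\begin{proof}
Differentiating \eqref{eq:beta} gives $\dot y=f'(x)\dot x+\eps\dot m$ and $f'(x)^T\dot m=a\dot n+\dot a n-H\dot x$, where $H=\sum_i m_if_i''(x)$ is symmetric. Since $\dot m\perp m$, we get $\langle m,\dot y\rangle=a\langle n,\dot x\rangle$. For $\dot x_1,\dot x_2\perp n$ we get
\[
\langle\dot m_1,\dot y_2\rangle=a\langle\dot n_1,\dot x_2\rangle-\langle H\dot x_1,\dot x_2\rangle+\eps\langle\dot m_1,\dot m_2\rangle,
\]
and the last two terms are symmetric in the indices.
\end{proof}

The following set serves as a normal bundle when nothing is known about the boundary.

\begin{definition}
The set of \emph{extremal normals} of an $F$-invariant set $A$ is the compact set
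\[
E(A):=\big\{(y,m)\in X:\ \dist(y,f(A))=\eps,\quad y-\eps m\in f(A)\big\}.
\]
For an $\tilde F$-invariant set we define $\tilde E(A)$ in the same way from $(\tilde f,\tilde\eps)$.
\end{definition}

Since $A=\{y:\dist(y,f(A))\leq\eps\}$, we have
\begin{equation}\label{eq:ball}
\partial A\subset\pi(E(A)),\qquad\text{and}\qquad \overline{B_\eps(y-\eps m)}\subset A\quad\text{for }(y,m)\in E(A).
\end{equation}

\begin{lemma}\label{lem:back}
Every invariant set $A$ satisfies $\beta^{-1}(E(A))\subset E(A)\cap\pi^{-1}(\partial A)$.
\end{lemma}

\begin{proof}
Let $(y,m)\in E(A)$ and $x:=f^{-1}(y-\eps m)\in A$. The function $\xi\mapsto\|f(\xi)-y\|$ attains its minimum over $A$ at $x$, where its gradient is $-f'(x)^Tm\neq0$. Hence $x\in\partial A$, and by \eqref{eq:ball} there is $n$ with $(x,n)\in E(A)$. The point $x$ also minimises the function over the ball $\overline{B_\eps(x-\eps n)}\subset A$, whose outward normal at $x$ is $n$. So $f'(x)^Tm$ is a positive multiple of $n$, and $\beta(x,n)=(y,m)$ by \eqref{eq:beta}.
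\end{proof}

Now let $M$ be an invariant set whose boundary $\Gamma$ is a closed $C^2$-hypersurface. Being a union of $\eps$-balls, $M$ lies locally on exactly one side of $\Gamma$. Let $\rho$ be the signed distance to $\Gamma$, negative in $\interior M$, and put $M_s:=\{\rho\leq s\}$. In a tubular neighbourhood of $\Gamma$ the function $\rho$ is $C^2$, the field $\nu:=\nabla\rho$ extends the outward unit normal constantly along normal lines, and $p(x):=x-\rho(x)\nu(x)$ is the nearest point of $\Gamma$ (see \cite{Foo}). Thus
\[
L:=N_1^+\partial M=\{(x,\nu(x)):x\in\Gamma\}
\]
is a closed $C^1$-submanifold of $X$, and $\alpha$ vanishes on $TL$.

\begin{coro}\label{cor:L}
We have $E(M)=L=\beta(L)$. In particular:
\begin{itemize}
\item[(i)] $\interior M\subset B_\eps(f(M))$;
\item[(ii)] if $x\in M$ and $y\in F(x)\cap\Gamma$, then $x\in\Gamma$ and $\beta(x,\nu(x))=(y,\nu(y))$.
\end{itemize}
\end{coro}

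\begin{proof}
A ball in $M$ that touches $\Gamma$ at $y$ has outward normal $\nu(y)$ there, so \eqref{eq:ball} gives $E(M)\cap\pi^{-1}(\Gamma)=L$. By Lemma~\ref{lem:back}, $\beta^{-1}(L)\subset\beta^{-1}(E(M))\subset L$. An embedding of a closed manifold into itself permutes the components and is onto, so both inclusions are equalities. Statement (i) follows because every point at distance $\eps$ from $f(M)$ lies in $\pi(E(M))=\Gamma$. In (ii), the pair $(y,(y-f(x))/\eps)$ lies in $E(M)=L$, and its preimage is a point of $L$ over $x$.
\end{proof}

\section{Normal hyperbolicity and smooth persistence}
\label{sec:3}

We prove Theorem~\ref{thm:main} in the following more precise form.

\begin{theorem}\label{thm:precise}
Let $M$ be a minimal invariant set of $F$ bounded by a closed $C^2$-hypersurface $\Gamma$, and let $\beta$ be normally hyperbolic at $L=N_1^+\partial M$. There is a neighbourhood $W$ of $M$ such that, for small perturbations,
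\begin{itemize}
\item[(a)] $\tilde F$ has an attractor $\tilde M\subset W$;
\item[(b)] $\tilde M$ is the only $\tilde F$-invariant set in $W$, so it is minimal, and $\tilde M=M$ when $(\tilde f,\tilde\eps)=(f,\eps)$;
\item[(c)] $\partial\tilde M$ is a $C^2$-hypersurface diffeomorphic to $\Gamma$, which tends to $\Gamma$ in the $C^2$-topology as $(\tilde f,\tilde\eps)\to(f,\eps)$, and no other $\tilde F$-invariant set has a boundary $C^2$-close to $\Gamma$.
\end{itemize}
\end{theorem}

The hypotheses of the theorem are in force throughout this section. As in \cite{KLRTTT}, normal hyperbolicity means that there are a continuous $d\beta$-invariant splitting $T_LX=TL\oplus N^s\oplus N^u$ and constants $c>0$ and $0<\lambda<\mu^{-1}<1$ such that
\begin{equation}\label{eq:nh}
\|d\beta^k|_{N^s}\|\leq c\lambda^k,\qquad \|d\beta^{-k}|_{N^u}\|\leq c\lambda^k,\qquad \|d\beta^{\pm k}|_{TL}\|\leq c\mu^k\qquad(k\geq1).
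\end{equation}

\begin{prop}\label{prop:trap}
The set $M$ has arbitrarily small compact neighbourhoods $U$ with $F(U)\subset\interior U$. Moreover, $N^u=0$.
\end{prop}

\begin{proof}
Split the vector field $R(x,n):=(n,0)$ along $L$ as $R_L+R_s+R_u$. Write $\beta_*V:=(d\beta\,V)\circ\beta^{-1}$. By \eqref{eq:nh}, the series
\[
V:=\sum_{k\geq0}\beta_*^kR_s-\sum_{k\geq1}\beta_*^{-k}R_u
\]
converge uniformly, and $V-\beta_*V=R-R_L$. Since $\alpha(R-R_L)=1$, Lemma~\ref{lem:forms} shows that the continuous function $h:=\alpha(V)$ satisfies
\begin{equation}\label{eq:h}
h\circ\beta=a\,h+1\qquad\text{on }L.
\end{equation}
Regard $a$ and $h$ as functions on $\Gamma\cong L$, and extend $h$ continuously to $\R^d$ with the same minimum and maximum. We claim that the compact sets $U_t:=\{\rho\leq th\}$ satisfy
\begin{equation}\label{eq:trap}
F(U_t)\subset\{\rho<th\}\qquad\text{for all small }t>0.
\end{equation}

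Otherwise there are $t_j\downarrow0$, $x_j\in U_{t_j}$ and $y_j\in F(x_j)$ with $\rho(y_j)\geq t_jh(y_j)$. Along a subsequence, $x_j\to x\in M$ and $y_j\to y\in F(x)\cap\Gamma$. By Corollary~\ref{cor:L}(ii), $x\in\Gamma$ and $\beta(x,\nu(x))=(y,\nu(y))$. For $0\leq s\leq1$ put
\[
y_j(s):=y_j-f(x_j)+f\big(x_j-s\rho(x_j)\nu(x_j)\big).
\]
Then $y_j(0)=y_j$ and $y_j(1)\in F(p(x_j))\subset M$. The mean value theorem and \eqref{eq:beta} give
\[
\rho(y_j)\leq\rho(y_j(0))-\rho(y_j(1))=b_j\,\rho(x_j),\qquad b_j\to\langle\nu(y),f'(x)\nu(x)\rangle=a(x)>0 .
\]
Hence $t_jh(y_j)\leq b_jt_jh(x_j)$ for large $j$, and so $h(y)\leq a(x)h(x)$. This contradicts \eqref{eq:h} and proves \eqref{eq:trap}.

For small $t$, the compact set $M\cap U_t$ is nonempty and is mapped into itself by $F$. By (F1) it equals $M$, so $h\geq0$ on $\Gamma$. By \eqref{eq:h}, $h\geq1$ on $\Gamma$, and hence everywhere. The sets $U_t$ are therefore the required neighbourhoods.

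Finally, let $z=(x,\nu(x))\in L$ and $a_k:=a(\beta^{-1}z)\cdots a(\beta^{-k}z)$. By \eqref{eq:h}, $a_k\leq a_kh(\beta^{-k}z)\leq h(z)$. For $v=(\dot x,\dot n)\in N^u_z$ and $w\in T_zL$, Lemma~\ref{lem:forms} and \eqref{eq:nh} give first
\[
\alpha(v)=a_k\,\alpha(d\beta^{-k}v)=O(\lambda^k),
\]
so that $\alpha(v)=0$, and then
\[
\omega(v,w)=a_k\,\omega(d\beta^{-k}v,d\beta^{-k}w)=O(\lambda^k\mu^k),
\]
so that $\omega(v,w)=0$. Now $T_zL=\{(u,Su):u\in T_x\Gamma\}$, where $S=\rho''(x)$ is symmetric and takes values in $T_x\Gamma$. The two identities thus say that $\dot x\in T_x\Gamma$, and that the vector $\dot n-S\dot x\in T_x\Gamma$ is orthogonal to $T_x\Gamma$. Hence $v\in T_zL\cap N^u_z=\{0\}$.
\end{proof}

For example, if $f(x)=\gamma x$ with $0<\gamma<1$, then $M$ is the ball of radius $\eps/(1-\gamma)$ and $h=1/(1-\gamma)$. In this case $U_t$ is the attractor for the larger noise level $\eps+t$.

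Next we bound invariant sets from the inside. Since $f(M)\subset\interior M$, we have $f(M_\delta)\subset M$ for all small $\delta>0$.

\begin{lemma}\label{lem:fill}
Let $\delta>0$ satisfy $f(M_\delta)\subset M$. For small perturbations, every $\tilde F$-invariant set $A\subset M_\delta$ contains $M_{-\delta}$.
\end{lemma}

\begin{proof}
Call $x_0,\dots,x_k$, $k\geq1$, a \emph{chain} if $\|x_{i+1}-f(x_i)\|<\eps$ for all $i<k$. The set $C$ of endpoints of chains starting at a given point of $M$ satisfies $B_\eps(f(C))\subset C\subset M$. So $F(\overline C)\subset\overline C$, and $\overline C=M$ by (F1). By Corollary~\ref{cor:L}(i),
\[
C\supset B_\eps(f(C))=B_\eps(f(M))\supset\interior M .
\]
Thus for each $(x,y)\in M_\delta\times M_{-\delta}$ there is a chain $x,f(x),\dots,y$. Its strict inequalities survive small changes of $x$, $y$, $f$ and $\eps$, with the intermediate points kept fixed. By compactness of $M_\delta\times M_{-\delta}$, for small perturbations every such pair satisfies $y\in\tilde F^k(x)$ for some $k$. Now take $x\in A$.
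\end{proof}

The map $P(x,n):=(p(x),\nu(x))$ is a $C^1$-retraction of a neighbourhood of $L$ in $X$ onto $L$. We use it to describe backward invariant sets as graphs.

\begin{prop}\label{prop:graph}
For every small $\kappa>0$ there is a neighbourhood $\mathcal O$ of $L$ such that the following holds for small perturbations. If $K\subset\mathcal O$ is compact, $\tilde\beta^{-1}(K)\subset K$ and $P(K)=L$, then $P|_K$ is injective. Its inverse $\sigma:L\to\R^{2d}$ is $C^1$, with $\|\sigma(w)-w\|\leq\kappa$ for $w\in L$ and $\|d\sigma\,u-u\|\leq2\kappa\|u\|$ for $u\in TL$.
\end{prop}

\begin{proof}
Put $\Phi(z):=z-P(z)\in\R^{2d}$. For points $z,z'$ and tangent vectors $v$ near $L$, define
\[
\psi(z,z'):=\|\Phi(z)-\Phi(z')\|-\kappa\|z-z'\|,\qquad Q(v):=\|d\Phi\,v\|-\kappa\|v\| .
\]

\emph{Step 1: the secant inequality.} Along $L$ we have $\ker d\Phi=TL$, so there are $c_0,c_1>0$ with $c_0\|v\|\leq\|d\Phi\,v\|\leq c_1\|v\|$ on $N^s$. Let $\kappa\leq\frac12\min(c_0,1)$. By Proposition~\ref{prop:trap}, every $v\in T_LX$ splits as $v_L+v_s\in TL\oplus N^s$, and
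\[
\tfrac12c_0\|v_s\|-\kappa\|v_L\|\leq Q(v)\leq2c_1\|v_s\|-\kappa\|v_L\| .
\]
Choose $\theta\in(\mu,\lambda^{-1})$. By \eqref{eq:nh}, we can fix $N$ so large that, on $T_LX$,
\begin{equation}\label{eq:lin}
Q(d\beta^{-N}v)-\theta^NQ(v)\geq\Big(\frac{c_0}{2c}\lambda^{-N}-2c_1\theta^N\Big)\|v_s\|+\kappa\big(\theta^N-c\mu^N\big)\|v_L\|\geq2\|v\| .
\end{equation}
Write $\Lambda:=\theta^N>1$ and $G:=\tilde\beta^{-N}$. There is $r\in(0,1)$ such that, for small perturbations,
\begin{equation}\label{eq:sec}
\psi(Gz,Gz')\geq\Lambda\,\psi(z,z')+\|z-z'\|\qquad\text{if }z,z'\in X\cap B_r(L),\ \|z-z'\|<r .
\end{equation}
Indeed, otherwise take counterexamples with $r\to0$ and $(\tilde f,\tilde\eps)\to(f,\eps)$, and divide by $\|z-z'\|$. Along a subsequence, $z$ and $z'$ converge to a point of $L$, and $(z-z')/\|z-z'\|$ converges to a unit tangent vector $v$ to $X$ there. Since $G\to\beta^{-N}$ in $C^1$ near $L$, we obtain $Q(d\beta^{-N}v)\leq\Lambda Q(v)+1$, contrary to \eqref{eq:lin}.

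\emph{Step 2: $K$ is a Lipschitz graph.} Let $\mathcal O:=\{z\in X\cap B_r(L):\|\Phi(z)\|<\kappa r/2\}$. Suppose that $\psi$ has a positive maximum on $K\times K$, attained at $(z,z')$. Then $\|z-z'\|<r$ by the choice of $\mathcal O$, and \eqref{eq:sec} gives a larger value at $(Gz,Gz')\in K\times K$, a contradiction. Hence
\begin{equation}\label{eq:lip}
\psi\leq0\quad\text{on }K\times K .
\end{equation}
It follows that $\|P(z)-P(z')\|\geq(1-\kappa)\|z-z'\|$ on $K$. So $\sigma$ exists and is Lipschitz, and $\|\sigma(w)-w\|=\|\Phi(\sigma(w))\|\leq\kappa$.

\emph{Step 3: the graph is $C^1$.} Fix $z\in K$. For $v\in T_zX$ write $v_k:=dG^kv$, and consider the linear subspace
\[
D:=\{v\in T_zX:\ \Lambda^{-k}v_k\to0\text{ as }k\to\infty\}.
\]
Letting the two points in \eqref{eq:sec} merge gives $Q(v_{i+1})\geq\Lambda Q(v_i)+\|v_i\|$, and therefore
\begin{equation}\label{eq:sum}
Q(v)+\sum_{i=0}^{k-1}\Lambda^{-i-1}\|v_i\|\leq\Lambda^{-k}Q(v_k).
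\end{equation}
For $v\in D$ the right-hand side tends to $0$. So $Q(v)\leq0$, that is, $\|v-dP\,v\|\leq\kappa\|v\|$. In particular $dP$ is injective on $D$. Let $J:\R^{2d}\to D$ be a linear left inverse of $dP|_D$.

The space $D$ contains every limit of secants $v=\lim(z_j-z_j')/s_j$, where $z_j,z_j'\to z$ in $K$ and $s_j>0$. Indeed, \eqref{eq:lip} gives $Q(v_k)=\lim_j\psi(G^kz_j,G^kz_j')/s_j\leq0$ for all $k$. So the sums in \eqref{eq:sum} are bounded, and their terms tend to $0$.

Now let $w\neq w'$ in $L$ both tend to $P(z)$. The quotients $(\sigma(w)-\sigma(w'))/\|w-w'\|$ are bounded. Each subsequential limit $v$ lies in $D$, so $v=J\,dP\,v$. Since $P\circ\sigma=\mathrm{id}$, the vector $dP\,v$ is the corresponding limit of $(w-w')/\|w-w'\|$. Hence
\[
\sigma(w)-\sigma(w')=J(w-w')+o(\|w-w'\|)\qquad\text{as }w,w'\to P(z).
\]
Thus $\sigma$ is differentiable at every point. As both $w$ and $w'$ vary in this estimate, the derivative is continuous. Finally, for $u\in T_{P(z)}L$ we have $d\sigma\,u\in D$ and $dP\,d\sigma\,u=u$, so $\|d\sigma\,u-u\|\leq\kappa\|d\sigma\,u\|$. Since $\kappa\leq\frac12$, this gives the stated bound.
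\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Take $\kappa$ and $\mathcal O$ as in Proposition~\ref{prop:graph}. For small $\delta>0$, the normal segments $I_x:=\{x+s\nu(x):|s|\leq2\delta\}$, $x\in\Gamma$, lie in the tubular neighbourhood of $\Gamma$, and the inclusions
\begin{equation}\label{eq:between}
M_{-\delta}\subset A\subset M_\delta
\end{equation}
imply $d_H(A,M)\leq\delta$. The two conditions defining $\tilde E(A)$ pass to the limit as $(A,\tilde f,\tilde\eps)\to(M,f,\eps)$, and $E(M)=L$. By compactness, we can therefore fix $\delta$ so small that $f(M_\delta)\subset M$ and that, for small perturbations, $\tilde E(A)\subset\mathcal O$ for every $\tilde F$-invariant set $A$ satisfying \eqref{eq:between}. Put $W:=M_\delta$.

\medskip

\noindent(a) Choose $U\subset W$ as in Proposition~\ref{prop:trap}. For small perturbations $\tilde F(U)\subset\interior U$, and $\tilde M:=\bigcap_k\tilde F^k(U)$ is an attractor by (F2).

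\medskip

\noindent(b) Let $A\subset W$ be $\tilde F$-invariant. By Lemma~\ref{lem:fill} it satisfies \eqref{eq:between}, so $\tilde E(A)\subset\mathcal O$. Each segment $I_x$ joins $A$ to its complement and hence meets $\partial A$. By \eqref{eq:ball}, $P(\tilde E(A))=L$. The same holds for $\tilde M$.

By Lemma~\ref{lem:back}, Proposition~\ref{prop:graph} applies to $K:=\tilde E(A)\cup\tilde E(\tilde M)$. Write
\[
\sigma(x,\nu(x))=(e(x),m(x)),\qquad x\in\Gamma.
\]
The only possible point of $\pi(K)$ on $I_x$ is $e(x)$, so both $\partial A$ and $\partial\tilde M$ meet $I_x$ exactly in $e(x)$. By \eqref{eq:between}, each of $A$ and $\tilde M$ is then the union of $M_{-\delta}$ and the segments from $x-2\delta\nu(x)$ to $e(x)$. Hence $A=\tilde M$.

\medskip

\noindent(c) The map $e$ is $C^1$ and $p\circ e=\mathrm{id}$, so $e$ is an embedding of $\Gamma$, with image $\partial\tilde M$. By \eqref{eq:ball}, a ball in $\tilde M$ touches $\partial\tilde M$ at $e(x)$ with outward normal $m(x)$. So $m(x)$ is normal to $\partial\tilde M$ at that point.

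We may repeat the construction with arbitrarily small $\kappa$ and a smaller $\delta$, and by (b) it yields the same set $\tilde M$. Hence $(e,m)\to(\mathrm{id},\nu)$ in $C^1(\Gamma)$ as $(\tilde f,\tilde\eps)\to(f,\eps)$. Cover $\Gamma$ by finitely many Cartesian charts in which it is a graph $x_d=\varphi(\bar x)$, where the bar denotes the first $d-1$ coordinates. In slightly smaller charts, $\partial\tilde M$ is the graph of a $C^1$-function $\tilde\varphi$, with $\tilde\varphi\to\varphi$ uniformly and
\[
\nabla\tilde\varphi=-(\bar m/m_d)\circ\bar e^{\,-1}.
\]
The right-hand side is $C^1$ and converges to $\nabla\varphi$ in $C^1$. Thus $\partial\tilde M$ is $C^2$ and converges to $\Gamma$ in the $C^2$-topology. In particular, projection along a fixed smooth vector field transverse to $\Gamma$ is a $C^2$-diffeomorphism between the two.

Finally, let $A$ be any $\tilde F$-invariant set whose boundary is $C^2$-close to $\Gamma$, so that $\partial A=\{x+u(x)\nu(x):x\in\Gamma\}$ with $u$ of class $C^1$ and $|u|<\delta$. Like $M$, the set $A$ lies locally on exactly one side of its boundary. A compact set with this property is determined by its boundary, since membership changes at each transverse crossing along a path from infinity. So $A$ is obtained from $M$ by moving $\Gamma$ through the normal distance $u$. Hence $A\subset W$, and $A=\tilde M$ by (b).
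\end{proof}

\end{document}
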